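\documentclass[11pt]{amsart}
\usepackage{a4wide,enumerate,mathrsfs,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Failure of the diffusion limit in population models]{Blow-up, non-uniqueness, and failure of the diffusion limit in cross-diffusion population models with volume filling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The volume-filling population models of Zamponi and J\"ungel are formal diffusion limits of random walks on a lattice. They have a convex entropy and global bounded weak solutions. It is shown that, within this class, regularity, uniqueness, and the diffusion limit itself can fail, already in one space dimension. For every admissible volume-filling function and every sufficiently large number of species, smooth admissible transition rates and positive analytic initial data are constructed such that the solution becomes discontinuous in finite time and then splits into two smooth solutions. Both satisfy the entropy identity. The lattice solutions with these data and cell size $2^{-j}$ converge to the first solution along even $j$ and to the second one along odd $j$. The proof treats the cell size as an independent variable and constructs the entropy from the solution, by means of density lemmas, a Nash--Moser iteration, and a convex extension.
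\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Zamponi and J\"ungel \cite{ZaJu17} studied the cross-diffusion equations
\begin{equation}\label{eq}
  \pa_t u_i=\diver\big(q(u_{n+1})\na(u_ip_i(u))-u_ip_i(u)\na q(u_{n+1})\big)
  \quad\mbox{in }\Omega,\ t>0,\ i=1,\ldots,n,
\end{equation}
with the no-flux and initial conditions
\begin{equation}\label{bic}
  \big(q(u_{n+1})\na(u_ip_i(u))-u_ip_i(u)\na q(u_{n+1})\big)\cdot\nu=0
  \quad\mbox{on }\pa\Omega,\qquad u(0)=u^0.
\end{equation}
The volume fractions $u=(u_1,\ldots,u_n)$ take values in the closure of $\D=\{u:u_i>0,\ \sum_iu_i<1\}$, and $u_{n+1}=1-\sum_iu_i$ is the free volume. The equations come from a random walk. Divide $\Omega=(-1,1)$ into cells of length $h$ and let $\Omega_h$ be the set of their midpoints. An individual jumps to a neighboring cell at a rate that is the product of a factor $p_i$, evaluated in the cell it leaves, and a factor $q$, evaluated in the cell it enters. This gives, for $x\in\Omega_h$, the master equations
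\begin{equation}\label{me}
\begin{aligned}
  \pa_tu_i(x)&=\frac1{h^2}\sum_{x'\in\Omega_h,\,|x'-x|=h}
  \Big((u_ip_i(u))(x')\,q(u_{n+1}(x))-(u_ip_i(u))(x)\,q(u_{n+1}(x'))\Big),\\
  u(x,0)&=u^0(x),
\end{aligned}
\end{equation}
and \eqref{eq} is their formal limit as $h\to0$. The hypotheses of \cite{ZaJu17} are, for some $\gamma>0$,
\begin{align}
  &q\in C^3([0,1]),\quad q(0)=0,\quad q>0\mbox{ and }q'\ge\gamma q\mbox{ in }(0,1),\label{hp.q}\\
  &p_i=\exp(\pa\chi/\pa u_i),\quad \chi\in C^3(\overline\D)\mbox{ nonnegative and convex}.\label{hp.p}
\end{align}
They make the entropy
$$
  {\mathcal E}[u]=\int_\Omega\bigg(\sum_{i=1}^nu_i(\log u_i-1)+\int_{1/2}^{u_{n+1}}\log q(s)ds+\chi(u)\bigg)dx
$$
strictly convex, and smooth solutions with values in $\D$ satisfy
\begin{equation}\label{ei}
  {\mathcal E}[u(t)]+\sum_{i=1}^n\int_0^t\int_\Omega u_ip_i(u)q(u_{n+1})
  \bigg|\na\log\frac{u_ip_i(u)}{q(u_{n+1})}\bigg|^2dxds={\mathcal E}[u^0].
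\end{equation}
Under \eqref{hp.q}--\eqref{hp.p}, global bounded weak solutions exist, and they are unique if $p_i\equiv1$ \cite{ZaJu17}. For general $p_i$, three basic questions remained. Do smooth data give smooth solutions? Do the data determine the solution? And if they do not, does the lattice model select one? We show that the answer to each question is negative.

Let us review what is known. The existence theory rests on the boundedness-by-entropy method \cite{BDPS10,Jue15}, and convergence to equilibrium for \eqref{eq} was studied further in \cite{CJLL23}. Uniqueness of weak solutions has been proved for cross-diffusion systems with a special structure \cite{ChJu18}. For wide classes of systems with an entropy, one has weak--strong uniqueness \cite{GHJ26,HeJu25} and partial regularity \cite{BRZ22}. Global classical solutions were recently obtained for the two-species Shigesada--Kawasaki--Teramoto model \cite{BGZ26} and for the ternary Maxwell--Stefan system \cite{Bot26}. Entropy-dissipating discretizations of related models converge along subsequences, by compactness \cite{CaGa20,DDD19}.

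In the negative direction, solutions to general quasilinear parabolic systems can lose continuity in dimension $d\ge3$ \cite{StJo95} and in dimension $d=2$ \cite{Moo17}. In these examples, the whole coefficient matrix is at one's disposal. Non-uniqueness was shown in \cite{CJSY26,ElPa26} for two species with a common pressure and different drifts. That system is hyperbolic--parabolic and the data are segregated. We are not aware of a published example of blow-up or of non-uniqueness from smooth positive data in the class \eqref{eq}, \eqref{hp.q}, \eqref{hp.p}.

The main difficulty is the rigidity of this class: once $q$ is given, the only freedom is one convex function $\chi$. As in Tao's blow-up constructions for wave and Schr\"odinger systems \cite{Tao16,Tao18}, we first build a discretely self-similar solution with many components and then define the nonlinearity on its range. We need three further ideas.

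The first one is to regard $h^2$ as an independent variable, on the same footing as $x$ and $t$. We construct a single function of $(x,t,h^2)$ that yields exact solutions to the master equations for $h>0$ and to \eqref{eq} for $h=0$. Therefore, no stability analysis of the singularity is required.

The second idea produces convexity. If the densities $v$ and the entropy variables $w$ are to be related by $w=\na H(v)$ with a convex $H$, then $w\cdot dv$ must be an exact form, and the relative entropy of any two values of the solution must be positive. These conditions compete with the dissipation of entropy. We show that two kinds of auxiliary species increase the relative entropy as much as we like at an arbitrarily small cost. Species of the first kind are almost immobile on a small set, and species of the second kind oscillate rapidly in time. The remaining error in the exactness condition is removed by a Nash--Moser iteration.

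The third idea is to use the solution obtained in this way as a clock, from whose state the position in space-time and the cell size can be read. The clock drives further species, which are at rest up to the singular time and afterwards can move in two opposite directions. It tells them which direction to take according to the parity of $\log_2h$.

Section \ref{sec.main} contains the statements and Section \ref{sec.aux} the tools. The self-similar solution is constructed in Section \ref{sec.clock}, and the theorems are proved in Section \ref{sec.proof}. Variants and open problems are collected in Section \ref{sec.ext}.

\section{Main results}\label{sec.main}

Let $\Omega=(-1,1)$. Our solutions take values in a compact subset of $\D$. For such functions, being a weak solution in the sense of \cite[Theorem 1(i)]{ZaJu17} means that $u\in L^2(0,T;H^1(\Omega))$, $\pa_tu\in L^2(0,T;H^1(\Omega)')$, and \eqref{eq}--\eqref{bic} hold in the usual variational sense.

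\begin{theorem}[Blow-up and non-uniqueness]\label{thm.pde}
There exist an integer $n_0$ and $T>1$ with the following property. For every $n\ge n_0$ and every $q$ satisfying \eqref{hp.q}, there are a nonnegative, uniformly convex function $\chi\in C^\infty(\R^n)$, a trigonometric polynomial $u^0:\overline\Omega\to\D$, and two weak solutions $u^+$, $u^-$ to \eqref{eq}--\eqref{bic} on $(0,T)$, with $p_i=\exp(\pa\chi/\pa u_i)$, such that:
\begin{enumerate}[\rm (i)]
\item The functions $u^\pm$ take values in a compact subset of $\D$, are smooth in $(\overline\Omega\times[0,T])\setminus\{(0,1)\}$, satisfy the entropy identity \eqref{ei} for all $t\in[0,T]$, and
\begin{equation}\label{grad}
  |\pa_xu^\pm(x,t)|\le C(x^2+|t-1|)^{-1/2}.
\end{equation}
\item They coincide for $t\le1$, and $u^\pm(x,1)$ has no limit as $x\searrow0$.
\item $u^+(x,t)\neq u^-(x,t)$ for all $x\in\overline\Omega$ and $1<t\le T$.
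\end{enumerate}
\end{theorem}

Both solutions are limits of the random-walk model.

\begin{theorem}[Failure of the diffusion limit]\label{thm.lattice}
The objects in Theorem \ref{thm.pde} can be chosen such that the following holds. Let $h=2^{-j}$ with $j\ge2$, and let $u^h$ be the solution to \eqref{me}. Then, for all $x\in\Omega_h$ and $t\in[0,T]$,
\begin{equation}\label{err}
  |u^h(x,t)-u^\pm(x,t)|\le\frac{Ch^2}{x^2+|t-1|},
\end{equation}
where the sign is $+$ for even $j$ and $-$ for odd $j$, and $C$ does not depend on $j$. In particular, the piecewise constant interpolant of $u^h(t)$ converges uniformly as $j\to\infty$ if $t<1$, and it converges at no point of $\Omega$ if $1<t\le T$.
\end{theorem}

Thus, no admissibility criterion that accepts the subsequential limits of \eqref{me} can restore uniqueness. Moreover, \eqref{me} is a consistent, entropy-dissipating finite-volume scheme, so the passage to a subsequence in convergence theorems for such schemes cannot be avoided in general. A lack of selection is known for linear transport with a prescribed rough velocity field \cite{CCS23,DeGi22}. Here, the equations are autonomous and parabolic, and the coefficients and data are smooth. The solutions stay away from vacuum and from full packing, so the degeneracy $q(0)=0$ plays no role.

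\begin{remark}\label{rem.ws}\rm
By \eqref{grad}, $\pa_xu^\pm\in L^a(0,T;L^b(\Omega))$ whenever $2/a+1/b>1$. The relative entropy method, combined with the Gagliardo--Nirenberg inequality, gives weak--strong uniqueness for such nondegenerate solutions if one of them has its gradient in this space with $b>1$ and $a=2b/(b-1)$. Theorem \ref{thm.pde} shows that, for general strictly convex entropies, this value of $a$ cannot be lowered. In particular, it cannot be replaced by the value $a=2$ that appears in the definition of strong solutions in the preprint \cite{GHJ26}.
\qed
\end{remark}

The number $n_0$ comes from compactness and density arguments, and we have not estimated it. The function $\chi$ is produced by the proof. We make no claim about particular transition rates from the modeling literature.

The proof proceeds as follows. We group the species in pairs with constant sum, which turns \eqref{eq} and \eqref{me} into
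\begin{equation}\label{red}
  \pa_tv_i=m_i\Delta\tanh\frac{\pa H}{\pa v_i}(v),\quad i=1,\ldots,N.
\end{equation}
Here, $m_i>0$, $H$ is convex, and $\Delta$ is $\pa_x^2$ or the second difference quotient. Our solution to \eqref{red} has three blocks. The first block is self-similar and carries the singularity (Proposition \ref{prop.clock}). The second block is driven by the first one and has two branches (Lemma \ref{lem.branch}). Obtaining non-uniqueness from distinct scale-invariant solutions with the same data is in the spirit of \cite{JiSv15}. The third block is a small perturbation of solutions to the heat equation. It allows us to switch off the first block away from the singularity, so that the initial and boundary conditions are met exactly.

From now on, time is shifted: the initial time is $-1$ and the singular time is $0$.

\section{Auxiliary results}\label{sec.aux}

All cutoff functions are smooth and take values in $[0,1]$. A function is called {\em strongly convex} on a compact convex set if it is smooth near this set and its Hessian is positive definite there.

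\subsection{Convex extension and the reduced system}

The first lemma uses the smoothing argument of Ghomi \cite{Gho02}.

\begin{lemma}\label{lem.ext}
Let $H_1$ be smooth near a compact set $\Sigma\subset\R^N$. Assume that $H_1''>0$ on $\Sigma$ and that $H_1(\xi)>H_1(\xi')+\na H_1(\xi')\cdot(\xi-\xi')$ for all distinct $\xi$, $\xi'\in\Sigma$. Then some uniformly convex function $H\in C^\infty(\R^N)$ coincides with $H_1$ near $\Sigma$.
\end{lemma}

\begin{proof}
For small $c>0$ and a small neighborhood $U$ of $\Sigma$, both assumptions hold for $H_2=H_1-c|\xi|^2$ on $\overline U$. Indeed, use the Hessian for nearby points and compactness for the other pairs. The supremum $H_3$ of the tangent planes of $H_2$ at the points of $\overline U$ is finite and convex, and it equals $H_2$ in $U$. Let $\vartheta\in C_c^\infty(U)$ be a cutoff that equals one near $\Sigma$, and let $H_4$ be a mollification of $H_3$. If the mollification parameter is small, the Hessian of $\vartheta H_3+(1-\vartheta)H_4$ is positive on $\supp\vartheta$. Elsewhere it is nonnegative. It remains to add $c|\xi|^2$.
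\end{proof}

\begin{lemma}\label{lem.red}
Let $H$ be strongly convex on $B\subset\R^N$, let $m_1,\ldots,m_N>0$, $n\ge2N$, and $a=1/(2n)$. For small $\eps>0$, there exists a nonnegative, uniformly convex $\chi\in C^\infty(\R^n)$ with the following property. For $v\in B$, set $z_i=\tanh(\pa H/\pa v_i)(v)$ and
$$
  u_i=a+\eps v_i,\quad u_{N+i}=a-\eps v_i\quad(i\le N),\qquad u_i=a\quad(2N<i\le n).
$$
Then $u\in\D$, $u_{n+1}=1/2$, and the numbers $q(1/2)u_jp_j(u)$ equal $\eps m_i(1+z_i)$ for $j=i\le N$, $\eps m_i(1-z_i)$ for $j=N+i\le 2N$, and $\eps$ for $j>2N$.
\end{lemma}

\begin{proof}
For $s\in\R^N$ and $s'\in\R^{n-2N}$, let
$$
  \Phi(v,s,s')=2H(v)+\sum_{i=1}^Ns_i\log\big(m_i^2(1-z_i(v)^2)\big)+C|s|^2+|s'|^2.
$$
For large $C$, this function is strongly convex on $B\times\{0\}\times\{0\}$, and we extend it by Lemma \ref{lem.ext}. We view it as a function of $u=a(1,\ldots,1)+\eps(s+v,s-v,s')$. At $s=0$, $s'=0$, the derivatives of $\eps\Phi$ with respect to $u_i$ and $u_{N+i}$ are $\frac12(\pa_{s_i}\pm\pa_{v_i})\Phi=\log(m_i(1\pm z_i))$, and the remaining ones vanish. Choose $e\in C_c^\infty(\R)$ with $e'=\log$ on $[a/2,2a]$ and set
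$$
  \chi(u)=\eps\Phi+\sum_{j=1}^n\Big(u_j\log\frac{\eps}{q(1/2)}-e(u_j)\Big)+C'.
$$
The Hessian of $\eps\Phi$ with respect to $u$ is at least $c/\eps$. Hence, $\chi$ has the required properties for small $\eps$ and large $C'$.
\end{proof}

\subsection{Parameter spaces and species}\label{sec.spaces}

We write $\eta=h^2$ and $\rho=(t^2+(x^2+\eta)^2)^{1/4}$. We work on two manifolds with boundary $\{\eta=0\}$. The first one is
$$
  X_0=\{(x,t,\eta):x\in\R,\ t>-2,\ \eta\ge0\}.
$$
The second one, $X_1$, is the quotient of $\{(x,t,\eta,r)\in\R^4:\eta\ge0,\ \rho>0\}$ by the group generated by the dilation
$$
  (x,t,\eta,r)\mapsto(4x,16t,16\eta,r/4).
$$
The sets $L_R=\{|r|\rho\le R\}\subset X_1$ are compact. We map $X_0\setminus\{0\}$ to $X_1$ by setting $r=1$. Points close to the origin are then mapped close to $\{r=0\}$. The variable $r$ serves to accommodate terms that are not exactly self-similar.

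A function of $(x,t,\eta,r)$ has {\em degree} $k$ if the dilation multiplies it by $4^k$. Functions on $X_1$ have degree zero. When speaking of norms, supports, or smoothing, we identify a function $f$ of degree $k$ with $\rho^{-k}f$, and a one-form with its coefficients with respect to $dx$, $dt$, $d\eta$, $dr$. Below, $X$ stands for $X_0$ or $X_1$, and degrees are to be ignored on $X_0$. Convergence in $C^\infty$ means locally uniform convergence of all derivatives.

For $P\in X$, let $I(P)$ be the segment obtained by varying $x$ in $[x-h,x+h]$ while the other coordinates are fixed, and set $K^*=\bigcup_{P\in K}I(P)$. Note that $\rho\le2\rho(P)$ on $I(P)$. We define
$$
  Df=\frac12\int_{-1}^1\pa_xf(x+sh)ds,\qquad \Delta f=\int_{-1}^1(1-|s|)\pa_x^2f(x+sh)ds.
$$
These operators equal $\pa_x$ and $\pa_x^2$ for $h=0$ and are the central difference quotients for $h>0$. Thus,
\begin{equation}\label{shift}
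  f(x\pm h)=f\pm hDf+\tfrac12\eta\Delta f.
\end{equation}
By Whitney's theorem \cite{Whi43}, a function is smooth in $\eta\ge0$ if and only if it is a smooth even function of $h\in\R$. In particular, $D$ and $\Delta$ preserve smoothness. Smooth functions can be extended across $\eta=0$ by a continuous linear operator \cite{See64}.

A {\em chart at} $Q\in X_1$ is a relatively compact neighborhood $O$ of a lift of $I(Q)$ such that $O^*$ projects injectively to $X_1$. All sufficiently small neighborhoods are charts. Indeed, $I(Q)=\{Q\}$ if $\eta(Q)=0$, and otherwise the slab $\{\eta(Q)/2<\eta<2\eta(Q)\}$ projects injectively. Functions with compact support in $O$ are extended, by dilation and by zero, to functions of the required degree.

Let $g=\operatorname{artanh}$. A {\em species} on $X$ consists of a number $m>0$ and smooth functions $v$, $z$ on $X$ such that
$$
  \pa_tv=m\Delta z,\quad|z|<1,\qquad\mbox{and we set }w=g(z).
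$$
On $X_1$, we always require a {\em potential}, that is, a smooth function $W$ of degree two with $v=m\Delta W$ and $z=\pa_tW$. We obtain new species by multiplying $(m,v)$ by a positive number or $(v,z)$ by $-1$. A {\em family} is a finite list of species, written in vector notation. It solves \eqref{red} if $w=\na H(v)$. The {\em perturbation} of a family by a small, compactly supported, vector-valued function $\phi$ of degree two is
$$
  v_i^\phi=v_i+m_i\Delta\phi_i,\quad z_i^\phi=z_i+\pa_t\phi_i,\quad w_i^\phi=g(z_i^\phi).
$$

\subsection{Free families}

The following notion is modeled on the free maps in the isometric embedding problem \cite{Nas56}. For a coordinate derivative $\pa\in\{\pa_x,\pa_t,\pa_\eta,\pa_r\}$ (without $\pa_r$ on $X_0$), set $b_\pa=(g'(z_i)\pa v_i)_i$. A family with all $m_i=1$ is {\em free} at $P$ if the $5\dim X$ vectors
\begin{equation}\label{free}
  \pa w,\quad D\pa w,\quad\Delta\pa w,\quad b_\pa,\quad\pa_tb_\pa
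\end{equation}
are linearly independent at $P$. A general family is free if it has such a subfamily. Freeness on a compact set persists on a neighborhood of this set and under small perturbations.

On $X_0$, we use the {\em heat species}
\begin{equation}\label{heat}
  z=c_0+\sum_{j\in\{1,2,4\}}c_je^{-\kappa\lambda_j(\eta)(t+1)}\cos\frac{j\pi(x+1)}2,\quad v=\frac z\kappa,\quad m=1,
\end{equation}
where $\lambda_j=4h^{-2}\sin^2(j\pi h/4)$, $\kappa\in\{1,2\}$, and the constants $c_j$ are so small that $|z|\le1/2$. They are even about $x=\pm1$, and their values at $t=-1$ do not depend on $\eta$. Let $L^0=[-1,1]^2\times[0,1]\subset X_0$.

\begin{lemma}\label{lem.free}
{\rm (i)} For every compact subset of $X_1$, there is a family that is free on it.

{\rm (ii)} There is a family of heat species that is free at the origin and satisfies $v(P)\neq v(0)$ for $P\in L^0\setminus\{0\}$.
\end{lemma}

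\begin{proof}
Fix $P\in X_1$, or $P=0\in X_0$, and let $\na$ be the gradient in all coordinates. For $\kappa\in\{1,2\}$ and every small vector $p$, there is a small species of the admitted type with
\begin{equation}\label{jet}
  m=1,\quad z(P)=0,\quad\na z(P)=\kappa\na v(P)=p.
\end{equation}
On $X_1$, we take coordinates $(\hat x,\hat t,\hat\eta,\hat r)$ centered at $P$ and a potential that equals
$$
  \hat t\big(p_x\hat x+\tfrac12p_t\hat t+p_\eta\hat\eta+p_r\hat r\big)
  +\frac{\hat x^2}{2\kappa}\big(\tfrac13p_x\hat x+p_t\hat t+p_\eta\hat\eta+p_r\hat r\big)
$$
near $I(P)$. On $X_0$, the differentials of the three modes in \eqref{heat} at the origin are nonzero multiples of $dx$ and of $dt-(j^2\pi^2/48)d\eta$ for $j=2,4$, so they form a basis.

Each species contributes a row in $\R^{5\dim X}$ to the matrix with columns \eqref{free}. We claim that these rows span the whole space. Otherwise, there are vectors $A_1,\ldots,A_5$, not all zero, such that
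$$
  A_1\cdot\na w+A_2\cdot D\na w+A_3\cdot\Delta\na w+A_4\cdot g'(z)\na v+A_5\cdot\pa_t(g'(z)\na v)=0\quad\mbox{at }P
$$
for all admitted species with $m=1$. We may replace $z$ by $z+c$ for small constants $c$. The functions $g'(c)=1/(1-c^2)$, $g''(c)$, $g'''(c)$ are linearly independent.

If $h=0$ at $P$, we insert \eqref{jet}. The coefficient of $g'''(c)$ gives $p_x^2A_3\cdot p=0$, hence $A_3=0$. If $h>0$, we first use a potential supported near an endpoint $P_\pm$ of $I(P)$, with $z(P_\pm)\neq0$. This gives
$$
  g'(c+z(P_\pm))\Big(\pm\frac{A_2}{2h}+\frac{A_3}{h^2}\Big)\cdot\na z(P_\pm)+\mbox{const}\cdot g'(c)=0.
$$
The two functions of $c$ are independent and $\na z(P_\pm)$ is an arbitrary small vector, so $A_2=A_3=0$. In both cases, for the species \eqref{jet}, the coefficient of $g''(c)$ now gives $p_xA_2\cdot p+\kappa^{-1}p_tA_5\cdot p=0$. Using both values of $\kappa$, we find that $A_2=A_5=0$. Then $A_1\cdot p+\kappa^{-1}A_4\cdot p=0$, so $A_1=A_4=0$. This contradiction proves the claim. Hence, finitely many species form a free family at $P$, and (i) follows by compactness.

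For (ii), we add six species, one for each single mode $(j,\kappa)$. Suppose that $v(x,t,\eta)=v(0)$ at a point of $L^0$. Dividing the modes with $\kappa=2$ by those with $\kappa=1$ shows that $\lambda_j(\eta)(t+1)=\lambda_j(0)$ for $j=2,4$. Therefore, $4\cos^2(\pi h/2)=\lambda_4(\eta)/\lambda_2(\eta)=4$, which gives $h=0$ and then $t=0$. The mode $j=1$ gives $x=0$.
\end{proof}

\subsection{An implicit function theorem}

Small errors in the form $w\cdot dv$ can be corrected exactly. We use the method of Nash and Moser \cite{Mos61,Nas56}. Since $\Delta$ is nonlocal and we must control supports, we carry out the iteration.

\begin{lemma}\label{lem.nm}
Let a family be free on a compact set $K\subset X$, and let $U$ be a neighborhood of $K$. Let $\beta^{(\nu)}$ be one-forms supported in $K$ that tend to zero in $C^\infty$. Then, for large $\nu$, there are smooth functions $\phi=\phi^{(\nu)}$ of degree two and $\psi=\psi^{(\nu)}$ of degree zero such that
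$$
  w^\phi\cdot dv^\phi=w\cdot dv+\beta^{(\nu)}+d\psi.
$$
They tend to zero in $C^\infty$ and are supported in $K_\infty$ and $K_\infty^*$, respectively, for a fixed compact set $K_\infty\subset U$.
\end{lemma}

\begin{proof}
We perturb only the free subfamily, so we may assume that $m_i=1$, that $\overline U$ is compact, and that the family is free on $\overline U$. We omit the index $\nu$, and no constant depends on it. Let $\|\cdot\|_s$ be the $C^s$ norm in the variables $(x,t,h,r)$, with $h\in\R$. The operators $D$, $\Delta$, and $\pa_\eta=(2h)^{-1}\pa_h$ lose at most two derivatives on even functions.

{\em Step 1: The linearized problem.} The product rule gives
\begin{equation}\label{expand}
  w^{\phi+f}\cdot dv^{\phi+f}-w^\phi\cdot dv^\phi=d(w^\phi\cdot\Delta f)+{\mathcal L}(\phi)f+{\mathcal Q}(\phi,f),
\end{equation}
where
\begin{align*}
  {\mathcal L}(\phi)f&=\sum_i\big(\pa_tf_i\,g'(z_i^\phi)dv_i^\phi-\Delta f_i\,dw_i^\phi\big),\\
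  {\mathcal Q}(\phi,f)&=(w^{\phi+f}-w^\phi)\cdot dv^{\phi+f}-\sum_i\pa_tf_i\,g'(z_i^\phi)dv_i^\phi.
\end{align*}
Let $\ell=5$. There is $\delta_0>0$ such that the perturbed family is free on $\overline U$ if $\supp\phi\subset U$ and $\|\phi\|_\ell\le2\delta_0$. For a form $e$ supported in $U$, let $f={\mathcal R}(\phi)e$ be the pointwise solution of least Euclidean norm to
$$
  f\cdot\pa w^\phi=f\cdot D\pa w^\phi=f\cdot\Delta\pa w^\phi=f\cdot b_\pa^\phi=0,\quad f\cdot\pa_tb_\pa^\phi=-e(\pa)\quad\mbox{for all }\pa.
$$
It is smooth, has degree two, and vanishes where $e$ vanishes. By \eqref{shift}, $f(x)\cdot\pa w^\phi(x\pm h)=0$ for all $x$. Hence, $\Delta f\cdot\pa w^\phi=0$ for $h>0$ and, by continuity, for $h=0$. Moreover, $\pa_tf\cdot b_\pa^\phi=e(\pa)$. This shows that ${\mathcal L}(\phi){\mathcal R}(\phi)e=e$.

If $\phi$, $\phi'$, $f$ are supported in $U$ and have $C^\ell$ norms at most $\delta_0$, the standard estimates for products and compositions \cite[Appendix A]{Hor76} give
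\begin{equation}\label{tame}
\begin{aligned}
  &\|{\mathcal R}(\phi)e\|_s\le C_s(\|e\|_s+\|\phi\|_{s+\ell}\|e\|_0),\\
  &\|{\mathcal L}(\phi)f\|_s+\|{\mathcal Q}(\phi,f)\|_s\le C_s(\|f\|_{s+\ell}+\|\phi\|_{s+\ell}),\\
  &\|({\mathcal L}(\phi)-{\mathcal L}(\phi'))f\|_0\le C\|\phi-\phi'\|_\ell,\qquad\|{\mathcal Q}(\phi,f)\|_0\le C\|f\|_\ell^2.
\end{aligned}
\end{equation}

{\em Step 2: The iteration.} Choose $\theta_0=\theta_0(\nu)\to\infty$ such that $\|\beta\|_0\le\exp(-\theta_0)$, and let $\theta_j=\theta_0^{(3/2)^j}$ for $j\ge-1$. Choose compact sets $K=K_0\subset K_1\subset\cdots\subset K_\infty\subset U$ and cutoffs $\vartheta_j$ that equal one on $K_j$, are supported in $K_{j+1}$, and satisfy $\|\vartheta_j\|_s\le C_s2^{js}\le C_s\theta_j^s$. Let $S_j$ be the usual smoothing operator with parameter $\theta_j$ \cite[Appendix A]{Hor76}, symmetrized in $h$ and followed by multiplication by $\vartheta_j$. For $f$ supported in $K_j$ and $0\le k\le s$, we have
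\begin{equation}\label{smooth}
  \|S_jf\|_s\le C_s\theta_j^s\|f\|_0,\qquad\|f-S_jf\|_k\le C_s\theta_j^{k-s}\|f\|_s.
\end{equation}
Starting from $\phi_0=0$ and $\psi_0=0$, we define
\begin{gather*}
  e_j=w\cdot dv+\beta+d\psi_j-w^{\phi_j}\cdot dv^{\phi_j},\qquad f_j={\mathcal R}(S_j\phi_j)S_je_j,\\
  \phi_{j+1}=\phi_j+f_j,\qquad\psi_{j+1}=\psi_j+w^{\phi_j}\cdot\Delta f_j.
\end{gather*}
By \eqref{expand},
\begin{equation}\label{enew}
\begin{aligned}
  e_{j+1}&=e_j-{\mathcal L}(\phi_j)f_j-{\mathcal Q}(\phi_j,f_j)\\
  &=(e_j-S_je_j)-({\mathcal L}(\phi_j)-{\mathcal L}(S_j\phi_j))f_j-{\mathcal Q}(\phi_j,f_j).
\end{aligned}
\end{equation}
If $\phi_j$ and $e_j$ are supported in $K_j$, then $\phi_{j+1}$ and $e_{j+1}$ are supported in $K_{j+1}$. Indeed, ${\mathcal Q}(\phi_j,f_j)$ vanishes outside $\supp f_j$, and each summand of the middle term in the last line contains a factor $\pa_tf_j$ or $d(w^{\phi_j}-w^{S_j\phi_j})$.

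{\em Step 3: Convergence.} We show by induction that, for large $\theta_0$, $\|e_j\|_0\le\theta_j^{-10\ell}$ and the $C^\ell$ norms of $\phi_j$, $S_j\phi_j$, $f_j$ are at most $\delta_0$. Assume the first bound up to index $j$ and the other ones up to index $j-1$. By \eqref{tame} and \eqref{smooth},
\begin{equation}\label{fj}
  \|f_i\|_s\le C_s\theta_i^{s+\ell}\|e_i\|_0
\end{equation}
for $i<j$. Summing and using the first line of \eqref{enew}, we obtain
$$
  \|\phi_j\|_\ell\le C\theta_0^{-8\ell},\qquad\|\phi_j\|_s\le C_s\theta_{j-1}^s,\qquad\|e_j\|_s\le C_s\theta_{j-1}^{s+\ell}.
$$
Since $\theta_{j-1}=\theta_j^{2/3}$, estimate \eqref{smooth} with large $s$ yields
$$
  \|e_j-S_je_j\|_0+\|\phi_j-S_j\phi_j\|_\ell\le C_M\theta_j^{-M}\quad\mbox{for every }M.
$$
Hence, $\phi_j$ and $S_j\phi_j$ are small in $C^\ell$, \eqref{fj} holds for $i=j$, and $f_j$ is small in $C^\ell$. The second line of \eqref{enew} now gives
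\begin{equation}\label{quad}
  \|e_{j+1}\|_0\le C_M\theta_j^{-M}+C\theta_j^{4\ell}\|e_j\|_0^2.
\end{equation}
For $M=16\ell$, this is at most $C\theta_j^{-16\ell}\le\theta_{j+1}^{-10\ell}$, which closes the induction.

By \eqref{quad} and the choice of $\theta_0$, a bound $\|e_j\|_0\le C\theta_j^{-a}$, uniform in $j$ and $\nu$, implies such a bound with $a$ replaced by $\frac43(a-2\ell)$. Starting from $a=10\ell$, we reach every exponent. Thus, $\|f_j\|_s\le C_s/\theta_j$ for all $s$. The sequences $(\phi_j)$ and $(\psi_j)$ converge in $C^\infty$, and their limits solve the equation and have $C^s$ norms of order $1/\theta_0$.
\end{proof}

\subsection{Clocks}

A {\em clock} on a compact set $L\subset X$ is a family together with a function $H_0$, strongly convex on a compact convex set $B_0$, such that $v(L)$ lies in the interior of $B_0$ and $w=\na H_0(v)$ on $L$. The clock {\em resolves} a set $U\subset L$, open in $X$, if it is free on $U$ and $v(P)\neq v(Q)$ for all $P\in U$, $Q\in L\setminus\{P\}$. Since the vectors $b_\pa$ are independent, $v$ is then an immersion on $U$.

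The next lemma turns an entropy $G(P,y)$ that depends explicitly on $P$ into an autonomous one. The form $\beta$ describes the feedback of $y$ on the clock.

\begin{lemma}\label{lem.abs}
Let a clock on $L$ resolve $U$, and let $K$ be compact with $K^*\subset U$. Let $B$ be compact and convex, let $G$ be smooth near $X\times B$, and assume that $G(P,\cdot)$ is strongly convex on $B$ for all $P$ and equals a fixed function $G_0$ for $P\notin K$. Let $\beta$ be a smooth one-form supported in $K$.

Then, along a sequence $\eps\to0$, there exist perturbations $(v^\eps,w^\eps)$ of the clock and strongly convex functions $H(\xi,y)$ on $B_0\times B$ such that, for all $P\in L$ and $y\in B$,
\begin{align*}
  \na_yH(v^\eps(P),y)&=\eps\na_yG(P,y),\\
  \na_\xi H(v^\eps(P),y)&=w^\eps(P)\quad\mbox{whenever }d_PG(P,y)=\beta(P).
\end{align*}
The perturbing functions $\phi^\eps$ tend to zero in $C^\infty$, and $\phi^\eps$ and $\Delta\phi^\eps$ are supported in $U$.
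\end{lemma}

\begin{proof}
Lemma \ref{lem.nm} gives $w^\eps\cdot dv^\eps=w\cdot dv+\eps\beta+d\psi^\eps$, where $\phi^\eps$, $\Delta\phi^\eps$, and $\psi^\eps$ are supported in a fixed compact set $K'$ with $K\subset K'\subset U$. We extend all functions across $\eta=0$. The maps $v^\eps$ converge smoothly to $v$, which is an embedding near $K'$. Moreover, $v$ maps the part of $L$ outside any neighborhood of $K'$ to a set at positive distance from $v(K')$. Hence, the nearest-point projections yield a neighborhood ${\mathcal N}$ of $v(K')$ and maps $\pi^\eps$ on ${\mathcal N}$, with all derivatives bounded uniformly in $\eps$, such that
$$
  \pi^\eps(v^\eps(P))=P\quad\mbox{whenever }P\in L,\ v^\eps(P)\in{\mathcal N}.
$$
We take ${\mathcal N}$ so small that $G(\pi^\eps(\xi),\cdot)$ is strongly convex, uniformly in $\xi$ and $\eps$. On $U$, set
$$
  a=H_0(v)+\psi^\eps-H_0(v^\eps),\qquad b=w^\eps-\na H_0(v^\eps)-\eps\,\beta\circ d\pi^\eps(v^\eps).
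$$
These functions are supported in $K'$, tend to zero in $C^\infty$, and satisfy $da=b\cdot dv^\eps$. Let $\vartheta\in C_c^\infty({\mathcal N})$ be a cutoff that equals one near $v(K')$. Writing $\pi=\pi^\eps(\xi)$, we define
$$
  H(\xi,y)=H_0(\xi)+\eps G_0(y)+\vartheta(\xi)\big[a(\pi)+b(\pi)\cdot(\xi-v^\eps(\pi))+\eps G(\pi,y)-\eps G_0(y)\big].
$$
At $\xi=v^\eps(P)\in{\mathcal N}$, the $\xi$-gradient of the bracket equals $b+\eps\,d_PG\circ d\pi^\eps$. If $P\in K'$, then $\vartheta=1$ near $\xi$. If $P\notin K'$, the bracket vanishes together with its gradient. This proves both identities. Finally, $H_{\xi\xi}=H_0''+o(1)$, $H_{\xi y}=O(\eps)$, and $H_{yy}\ge c\eps$, so $H$ is strongly convex for small $\eps$.
\end{proof}

\section{A self-similar solution}\label{sec.clock}

The aim of this section is the following result.

\begin{proposition}\label{prop.clock}
There exists a clock on $L_1\subset X_1$ that resolves the interior of $L_1$. Its entropy $H_0$ is smooth and uniformly convex on the whole space.
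\end{proposition}

To a family on $X_1$ and a function $\Psi\in C^\infty(X_1)$, we associate the kernel
$$
  k(P,Q)=\Psi(P)-\Psi(Q)-w(Q)\cdot(v(P)-v(Q)).
$$
If $w=\na H_0(v)$ and $\Psi=H_0(v)$, this is the relative entropy. These kernels form a convex cone ${\mathcal K}$, whose closure in $C^\infty(X_1\times X_1)$ is denoted by $\overline{\mathcal K}$. On the diagonal, we define the one-form $\alpha_k=d_Pk$ and the quadratic form $\gamma_k=-d_Pd_Qk$. For $k\in{\mathcal K}$,
$$
  \alpha_k=d\Psi-w\cdot dv,\qquad\gamma_k=dw\cdot dv.
$$
On an open set where $\alpha_k=0$, the form $\gamma_k$ is the Hessian of $k(\cdot,Q)$ at $Q$. Let ${\mathcal A}$ and ${\mathcal C}$ be the $C^\infty$ closures of $\{\alpha_k:k\in{\mathcal K}\}$ and $\{(\alpha_k,\gamma_k):k\in{\mathcal K}\}$. Both are convex cones.

\subsection{Almost immobile species}

Where $z$ is close to $-1$, the variable $w=g(z)$ can be changed by a large amount with almost no effect on $v$. In terms of Lemma \ref{lem.red}, one species of the pair hardly moves there.

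We call a smooth function $F\ge0$ {\em regular} if, locally, each of its derivatives is bounded by $C_\mu F^{1-\mu}$ for every $\mu\in(0,1)$. Positive functions are regular, and so is $e^{-1/f}1_{\{f>0\}}$ for smooth $f$. Sums and products of regular functions are regular. In particular, the usual cutoffs $\psi$ built from $e^{-1/s}$ are such that $\psi$ and $1-\psi$ are regular. We fix $\tau\in C_c^\infty(-1,1)$ such that $1+\tau'$ is regular, is at most $3/2$, and vanishes exactly on $[-1/8,1/8]$.

Let $O$ be a chart at $Q_0$, and let $t_0$ be the time coordinate of $Q_0$. Write $\bar x=(x,\eta,r)$. Choose such a cutoff $\psi(\bar x)$, equal to one near $I(Q_0)$, and a cutoff $\vartheta(t)$, equal to one near $t_0$, with $\supp\psi\times\supp\vartheta\subset O$. Given a smooth function $Y(\bar x)$ supported in $\supp\psi$, fix $A>2\sup|\vartheta'Y|$. For $\delta>0$ so small that $\vartheta=1$ on $[t_0-\delta,t_0+\delta]$, set
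$$
  \tau_\delta(t)=\delta\,\tau\Big(\frac{t-t_0}\delta\Big),\qquad V=\vartheta\Delta Y+A\tau_\delta\Delta\psi.
$$

\begin{lemma}\label{lem.sat}
Let $b\ge0$ be smooth and supported in the interior of $\{\psi=1,\ |t-t_0|\le\delta/8\}$. Then there are numbers $\lambda\to\infty$ and species with potentials supported in $O$ such that $(\lambda v,w/\lambda)\to(V,-b)$ in $C^\infty$. In particular, the kernel $b(Q)(V(P)-V(Q))$ belongs to $\overline{\mathcal K}$.
\end{lemma}

\begin{proof}
Let $W=\vartheta Y/A+\tau_\delta\psi$ and $F=1+\pa_tW$. Then $F=1-\psi+\psi(1+\tau_\delta')$ for $|t-t_0|\le\delta$, and $1/2\le F\le3/2$ otherwise. Thus, $F\le3/2$ is regular, vanishes on $\supp b$, and is positive for $|t-t_0|>\delta/8$. Let $\vartheta_1(t)$ be a cutoff that equals one for $t\le t_0+\delta/4$ and zero for $t\ge t_0+\delta/2$. Fix $s$, put $\eps=\lambda^{-s-3}$, and take $m=A/\lambda$ and the potential
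$$
  W_\lambda=(1-\eps)W+\eps\vartheta_1E_\lambda,\qquad E_\lambda=\int_{t_0-\delta}^t(e^{-2\lambda b}-1)dt'.
$$
Then $W_\lambda\to W$ in $C^{s+2}$, so $\lambda v\to V$ in $C^s$. Since $F$ and $\vartheta_1'$ vanish on $\supp b$,
$$
  1+z=e^{-2\lambda b}F_\lambda,\qquad F_\lambda=(1-\eps)F+\eps+\eps\vartheta_1'E_\lambda.
$$
The last summand tends to zero in $C^s$ and is supported in a fixed compact subset of $\{F>0\}$. Hence, $-1<z\le3/4$ for large $\lambda$. The regularity of $F$ implies that $\|\log F_\lambda\|_s\le C_\mu\eps^{-\mu}$ for every $\mu>0$, which is $o(\lambda)$ for small $\mu$. Consequently,
$$
  \frac w\lambda=-b+\frac1{2\lambda}\big(\log F_\lambda-\log(1-z)\big)\to-b\quad\mbox{in }C^s.
$$
A diagonal argument in $s$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem.cons}
Let $Q_0\in X_1$. The following holds for all smooth $b$ supported in a sufficiently small neighborhood of $Q_0$.
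\begin{enumerate}[\rm (i)]
\item The forms $b\,dx$, $b\,d\eta$, $b\,dr$ belong to ${\mathcal A}$, and $(0,b|d\bar x|^2)\in{\mathcal C}$.
\item If $b\ge0$, then $b$ is a uniform limit of products $vw$ of species whose potentials are supported in a chart at $Q_0$, fixed in advance.
\end{enumerate}
Moreover:
\begin{enumerate}[\rm (i)]\setcounter{enumi}{2}
\item For every neighborhood $U$ of $Q_0$, there is a nonnegative $k\in\overline{\mathcal K}$ that vanishes near the diagonal and is positive for all $P\notin U$ and all $Q$ near $Q_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be one of the polynomials $\pm1$, $\pm x$, $\pm\eta$, $\pm r$, $\pm|\bar x|^2$. Since $\Delta x^2=2$, $\Delta x^3=6x$, and $\Delta(x^4-\eta x^2)=12x^2$, we can choose $Y$ such that $V=p$ near $Q_0$. The choice $p=-1$ gives (ii).

Lemma \ref{lem.sat} shows that $(b\,dp,-db\,dp)\in{\mathcal C}$ for $b\ge0$. Writing $b$ as a difference of nonnegative functions and using both $p$ and $-p$, we obtain this for all $b$. This proves the first part of (i). Adding the pairs for $(b,|\bar x|^2)$ and for $(-2b\bar x_i,\bar x_i)$, $i=1,2,3$, gives $(0,2b|d\bar x|^2)$, which is the second part.

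For (iii), choose $\vartheta$ and a neighborhood $U'$ of $\bar x(Q_0)$ such that $U'\times\supp\vartheta\subset U$ and $\Delta\psi=0$ on $U'$. We need $Y$ with $\Delta Y\ge-1$ everywhere, $\Delta Y=-1$ near $\bar x(Q_0)$, and $\Delta Y\ge0$ outside $U'$. If $\eta(Q_0)>0$, we take $Y=\eta\varphi/2$, where $\varphi$ is a cutoff with very small support that equals one near $\bar x(Q_0)$. Then $\Delta Y=\frac12(\varphi(x+h)+\varphi(x-h))-\varphi$ is as required. If $\eta(Q_0)=0$, we take $Y=\varphi(\eta,r)Y_0(x)$, with such a cutoff $\varphi$ and a function $Y_0$ with very small support, $Y_0''\ge-1$, and $Y_0''=-1$ near $x(Q_0)$. Here, we use that $\Delta Y_0$ is an average of $Y_0''$.

Since $\tau_\delta=O(\delta)$, for small $\delta$ the function $V+1$ is nonnegative, vanishes near $Q_0$, and is at least $1/2$ outside $U$. We take $k=b(Q)(V(P)+1)$, where $b\ge0$, $b(Q_0)>0$, and $b$ has small support in the interior of $\{V=-1\}$.
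\end{proof}

\subsection{Rapidly oscillating species}

It remains to control the time direction.

\begin{lemma}\label{lem.osc}
{\rm (i)} Every smooth one-form on $X_1$ belongs to ${\mathcal A}$.

{\rm (ii)} For every compact $L\subset X_1$, there is $(0,\gamma)\in{\mathcal C}$ with $\gamma$ positive definite on $L$.
\end{lemma}

\begin{proof}
{\em Step 1: Averaging.} Let $Z(P,\theta)$ be a trigonometric polynomial in $\theta$ with mean zero and $|Z|<1$, whose coefficients are smooth and compactly supported in a chart $O$. Let $\widetilde Z$ be its primitive in $\theta$ with mean zero. For each $\theta$ and large $\lambda$, the potential $\lambda^{-1}\widetilde Z(P,\lambda t+\theta)$ defines a species with
$$
  z=Z+\lambda^{-1}\pa_t\widetilde Z,\quad dv=m(\Delta Z\,dt+\lambda^{-1}d_P\Delta\widetilde Z),\quad dw=\lambda\pa_\theta g(z)dt+d_Pg(z).
$$
Here, $\pa_t$ and $d_P$ act on the first argument only. For fixed $\lambda$, the average $\langle\cdot\rangle$ of $(\alpha_k,\gamma_k)$ over $\theta$, with $\Psi=0$, is a limit of Riemann sums and belongs to ${\mathcal C}$. The phase $\lambda t$ drops out of the average, so the limits $\lambda\to\infty$ below hold in $C^\infty$. Taking $m=1$ and $m=1/\lambda$, respectively, we find that
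\begin{equation}\label{avg}
  -\langle g(Z)\Delta Z\rangle dt\in{\mathcal A},\qquad(0,J[Z]dt^2)\in{\mathcal C},\quad\mbox{where }J[Z]=-\langle g(Z)\pa_\theta\Delta Z\rangle.
\end{equation}

{\em Step 2: Proof of (i).} We insert $Z=sa\cos\theta$, multiply by $2/s^2$, and let $s\to0$. This shows that $-a\Delta a\,dt\in{\mathcal A}$ for all $a\in C_c^\infty(O)$. Given $b\in C_c^\infty(O)$ and $\mu>0$, set
$$
  a_1=(1+\mu^2\eta)^{1/2}b,\quad a_2=a_1\cos(\xi x),\quad a_3=a_1\sin(\xi x),\quad\xi=\frac2h\arctan(\mu h).
$$
The frequency $\xi$ is smooth in $\eta$, and $\cos(\xi h)=(1-\mu^2\eta)/(1+\mu^2\eta)$. Therefore,
$$
  \sum_{i=1}^3a_i\Delta a_i=(1+\mu^2\eta)b\Delta b+(1-\mu^2\eta)b\Delta b-4\mu^2b^2=2b\Delta b-4\mu^2b^2.
$$
Dividing by $4\mu^2$ and letting $\mu\to\infty$ gives $b^2dt\in{\mathcal A}$.

Let $L$ be compact. We claim that some $\alpha^-\in{\mathcal A}$ satisfies $\alpha^-(\pa_t)<0$ on $L$. Near a point of the axis $\{x=\eta=0\}$, take $a=(1+x^2)\varphi_1(t,r)\varphi_2(x,\eta)$ with cutoffs $\varphi_i$, where $\varphi_2=1$ near zero. On the axis, $-a\Delta a=-2\varphi_1^2$. A finite sum of the forms $-a\Delta a\,dt$ is thus negative on $\pa_t$ along the part of the axis in $L$. The function $t/\rho^2$ has degree zero, and $\pa_t(t/\rho^2)=(x^2+\eta)^2/\rho^6$ is positive off the axis. Adding a large multiple of $-d(t/\rho^2)\in{\mathcal A}$ proves the claim.

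Near $L$, any form can be written as $C\alpha^-+f\,dt+\alpha'$ with $C>0$, $f>0$, and $\alpha'(\pa_t)=0$. By partitions of unity, $f\,dt$ is there a finite sum of forms $b^2dt$, and $\alpha'$ is a finite sum of the forms in Lemma \ref{lem.cons}(i). Since $L$ is arbitrary and ${\mathcal A}$ is closed, (i) follows.

{\em Step 3: Proof of (ii).} The reflection $\theta\mapsto-\theta$ changes the sign of $J[Z]$. Hence, the functions $J$ with $(0,\pm J\,dt^2)\in{\mathcal C}$ form a closed linear space that contains all $J[Z]$. It also contains the derivative $\pa_{s_1}\pa_{s_2}\pa_{s_3}\pa_{s_4}J[Z]$ at $s=0$ for
$$
  Z=s_1a_1\sin\theta+(s_2a_2+s_3a_3+s_4a_4)\cos\theta.
$$
Since $g(Z)=Z+Z^3/3+O(Z^5)$, this derivative equals
$$
  -\tfrac34a_2a_3a_4\Delta a_1+\tfrac14a_1(a_3a_4\Delta a_2+a_2a_4\Delta a_3+a_2a_3\Delta a_4).
$$
Let $a_4=b$ with $(\supp b)^*\subset O$. If $(a_1,a_2,a_3)=(x,x,1)$ near $(\supp b)^*$, we obtain $\frac14x^2\Delta b$. If $(a_1,a_2,a_3)=(x^2,1,1)$ there, we obtain $\frac14x^2\Delta b-\frac32b$. Subtracting shows that $(0,b\,dt^2)\in{\mathcal C}$. By Lemma \ref{lem.cons}(i), $(0,b(dt^2+|d\bar x|^2))\in{\mathcal C}$ for $b$ with small support, and a finite sum of such pairs proves (ii).
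\end{proof}

\subsection{Proof of Proposition \ref{prop.clock}}

We fix a Riemannian metric on $X_1$ and a cutoff $\vartheta$ that equals one on $L_2$ and is supported in $L_3$. We use the following correction twice. Let $k\in{\mathcal K}$ come from a family that is free on $L_3$, and let $k_\nu\in{\mathcal K}$ satisfy $\alpha_{k+k_\nu}\to0$. We apply Lemma \ref{lem.nm} to this family with $\beta^{(\nu)}=\vartheta\alpha_{k+k_\nu}$ and add $\psi^{(\nu)}$ to $\Psi$. This yields kernels $k_\nu'\in{\mathcal K}$ such that
\begin{equation}\label{corr}
  k_\nu'\to k\quad\mbox{in }C^\infty,\qquad\alpha_{k_\nu'+k_\nu}=0\quad\mbox{on }L_2,
\end{equation}
and the family of $k_\nu'$ is free on $L_3$ for large $\nu$.

{\em Step 1: Local convexity.} Let $k$ come from Lemma \ref{lem.free}(i). By Lemma \ref{lem.osc}(i), there are $k_\nu\in{\mathcal K}$ with $\alpha_{k+k_\nu}\to0$. To each $k_\nu$, we add a kernel whose pair of forms is sufficiently close to a large multiple of the pair in Lemma \ref{lem.osc}(ii). In this way, we also achieve that $\gamma_{k+k_\nu}$ dominates the metric on $L_2$. By \eqref{corr}, we obtain $k^1\in{\mathcal K}$, with a family free on $L_3$, such that $\alpha_{k^1}=0$ and $\gamma_{k^1}>0$ on $L_2$. By Taylor's formula, $k^1(P,Q)>0$ for all distinct, sufficiently close $P$, $Q\in L_1$.

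{\em Step 2: Global convexity.} By compactness, a finite sum of multiples of the kernels in Lemma \ref{lem.cons}(iii) gives $k^2\in\overline{\mathcal K}$ such that $k^2$ vanishes near the diagonal and $k^1+k^2>0$ off the diagonal of $L_1\times L_1$. We choose $k_\nu\in{\mathcal K}$ converging to $k^2$ and apply the correction to $k^1$. This is possible because $\alpha_{k_\nu}\to0$ and $\alpha_{k^1}=0$ on $L_2$: we take $\beta^{(\nu)}=\vartheta\alpha_{k_\nu}$. The corrected sums converge to $k^1+k^2$ in $C^\infty$, and they vanish to second order on the diagonal over $L_2$. Hence, for large $\nu$, we obtain a kernel $k\in{\mathcal K}$ with a free family such that
$$
  d\Psi=w\cdot dv\ \mbox{ and }\ dw\cdot dv>0\ \mbox{ on }L_2,\qquad k(P,Q)>0\ \mbox{ for distinct }P,Q\in L_1.
$$

{\em Step 3: The entropy.} Since $k(P,Q)+k(Q,P)=(w(P)-w(Q))\cdot(v(P)-v(Q))$, the immersion $v$ is injective on $L_1$. We extend all functions across $\eta=0$ and let $\pi$ be a smooth left inverse of $v$, defined near $v(L_1)$. With $\pi=\pi(\xi)$, set
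$$
  H_1(\xi)=\Psi(\pi)+w(\pi)\cdot(\xi-v(\pi))+C|\xi-v(\pi)|^2.
$$
Then $H_1(v)=\Psi$ and $\na H_1(v)=w$ near $L_1$ in $X_1$. Differentiating the second identity shows that $H_1''$ equals $dw\cdot dv>0$ on tangent vectors. Along $v(L_1)$, the Hessian of $|\xi-v(\pi)|^2$ is nonnegative, and its kernel is the tangent space. Thus, $H_1''>0$ on $v(L_1)$ for large $C$. The second hypothesis of Lemma \ref{lem.ext} is the positivity of $k$, and this lemma provides $H_0$.
\qed

\section{Proof of Theorems \ref{thm.pde} and \ref{thm.lattice}}\label{sec.proof}

\subsection{Species with two branches}

We first need a solution to the lattice heat equation on a half-line that starts from rest and is smooth in $\eta$.

\begin{lemma}\label{lem.gamma}
There is a smooth function $\Gamma$ on $\{x>0,\ t\in\R,\ \eta\ge0\}$ such that $\Gamma(4x,16t,16\eta)=16\,\Gamma(x,t,\eta)$, $\Gamma=0$ for $t\le\eta$, $\pa_t\Gamma=\Delta\Gamma$ for $x>h$, and $\pa_t\Gamma(x,t,0)>0$ for $t>0$.
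\end{lemma}

\begin{proof}
Let $\hat\varphi$ be the Laplace transform of a function $\varphi\in C_c^\infty(1,2)$ with integral one. For $c>0$, define
$$
  \Gamma=\frac1{2\pi i}\int_{\operatorname{Re}s=c}e^{st-x\mu}\,\hat\varphi(\eta s)\frac{ds}{s^2},\qquad
  \mu=\frac2h\operatorname{arsinh}\frac{h\sqrt s}2=\int_0^1\Big(\frac1s+\frac{\eta\tau^2}4\Big)^{-1/2}d\tau.
$$
All $\eta$-derivatives of $\mu$ grow at most polynomially in $|s|$. The last integrand has its argument in $[-\pi/4,\pi/4]$, so for $h\le h_0$,
$$
  \operatorname{Re}\mu\ge\frac1{\sqrt2}\int_0^1\frac{d\tau}{|s|^{-1/2}+h_0\tau/2}=\frac{\sqrt2}{h_0}\log\Big(1+\frac{h_0|s|^{1/2}}2\Big).
$$
Hence, in a small neighborhood of a point with $\eta=0$, the factor $e^{-x\mu}$ decays faster than any prescribed power of $|s|$. For $\eta>0$, the function $\hat\varphi(\eta s)$ and its derivatives decay rapidly. Therefore, $\Gamma$ is smooth.

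The integral does not depend on $c$, which gives the homogeneity. Letting $c\to\infty$ shows that $\Gamma=0$ for $t\le\eta$. The equation follows from $\Delta e^{-x\mu}=4h^{-2}\sinh^2(h\mu/2)e^{-x\mu}=se^{-x\mu}$. Finally, $\pa_t\Gamma(x,t,0)=\operatorname{erfc}(x/(2\sqrt t))$.
\end{proof}

We introduce a compact set and a closed cone in $X_1$,
$$
  M=\{|rx|\le3/2,\ r^2|t|\le1,\ |r|h\le1/4\},\qquad S=\{x^2+\eta\le16t\}.
$$
Let $\psi$ be a cutoff with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$. On $\{|rx|<2\}$, we set
\begin{equation}\label{W1}
  W_1=c_0\psi\Big(\frac x{\sqrt t}\Big)\big(\Gamma(x,t,\eta)+r^{-2}\Gamma(2-rx,r^2t,r^2\eta)\big)\quad\mbox{for }t>0,
\end{equation}
and $W_1=0$ for $t\le0$. Furthermore, $W_2(x,t,\eta,r)=W_1(-x,t,\eta,r)$. The second summand in \eqref{W1} is the reflection at the boundary of $\Omega$. Since $\Gamma$ is divisible by $t^2$, it extends smoothly to $r=0$ and vanishes there. The function $W_1$ has degree two. It is also smooth near $t=0$: for $x>0$ the cutoff can be omitted there, and for $x<0$ or $\eta>0$ the function vanishes identically there.

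We choose $c_0>0$ such that $|\pa_tW_i|$, $|\Delta W_i|\le1/4$ on $M$. With $m_i=1$, these potentials define two species near $M$, whose densities and entropy variables we denote by $\zeta_i$ and $\omega_i$. Outside $S$, we have $t\le\eta$ or $|x|-h>2\sqrt t$, and therefore $\pa_tW_i=\Delta W_i$, that is, $\omega_i=g(\zeta_i)$.

Consider the compact set $\Sigma=S\cap\{\eta=r=0\}$. At its points with $|x|\ge2\sqrt t$, we have $\zeta_1\omega_1+\zeta_2\omega_2>0$ by Lemma \ref{lem.gamma}. The compact set $\Sigma\cap\{|x|\le2\sqrt t\}$ lies in the interior of $S$. By Lemma \ref{lem.cons}(ii), we can add finitely many species $(\zeta_i,\omega_i)$, $i\ge3$, supported in $S$, such that $\sum_{i\ge3}\zeta_i\omega_i$ is uniformly close to a nonnegative function that is as large as we like on this set. The resulting family satisfies $\zeta\cdot\omega>0$ on $\Sigma$. By compactness, there is $R_0\in(0,1/4)$ such that
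\begin{equation}\label{pos}
  \zeta\cdot\omega>0\quad\mbox{on }S\cap\{\eta=0\}\cap L_{R_0}.
\end{equation}
Let $B$ be a symmetric box that contains $\zeta(M)$ and whose first two sides are $[-1/2,1/2]$. The function
$$
  E(y)=\sum_{i\le2}\int_0^{y_i}g(s)ds+\sum_{i\ge3}y_i^2
$$
is even and strongly convex on $B$, and
\begin{equation}\label{outside}
  \omega=\na E(\zeta)\quad\mbox{on }M\setminus S.
\end{equation}

We call a sign $\varsigma\in\{+1,-1\}$ {\em admissible} at the point $(x,t,\eta,1)$ if $\eta=0$, or if $h=2^{-j}$ and $\varsigma=(-1)^j$.

\begin{lemma}\label{lem.branch}
Let $0<R\le R_0$. There exist a smooth function $G(P,y)$, strongly convex in $y\in B$ and equal to $E(y)$ for $P\notin L_R$, and a smooth one-form $\beta$ supported in $L_R$ such that
$$
  \na_yG(P,\varsigma\zeta(P))=\varsigma\omega(P),\qquad(d_PG)(P,\varsigma\zeta(P))=\beta(P)
$$
for all $P=(x,t,\eta,1)\in M$ with $t\le R^2/100$ and all signs $\varsigma$ admissible at $P$.
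\end{lemma}

\begin{proof}
By \eqref{pos}, there are cutoffs $\vartheta_1$ and $\vartheta_2$, compactly supported in $L_R\cap\{\zeta\cdot\omega>0\}$ and $L_R\cap\{\eta>0\}$, respectively, whose sum is at most one and equals one on $S\cap L_{R/2}$. Where $\zeta\cdot\omega>0$, the symmetric matrix
$$
  {\mathsf A}=\frac{\omega\omega^\top}{\zeta\cdot\omega}+\operatorname{Id}-\frac{\zeta\zeta^\top}{|\zeta|^2}
$$
is positive definite and satisfies ${\mathsf A}\zeta=\omega$. Choose $\sigma\in C^\infty(0,\infty)$ with $\sigma(16\eta)=\sigma(\eta)$, $\sigma=1$ near $\eta=1$, and $\sigma=-1$ near $\eta=4$. It defines a function on $X_1\cap\{\eta>0\}$. We set
$$
  G(P,y)=(1-\vartheta_1-\vartheta_2)E(y)+\tfrac12\vartheta_1\,y^\top{\mathsf A}y+\vartheta_2\big(\sigma\omega\cdot y+|y-\sigma\zeta|^2\big).
$$
Let $G^+$ be the same function with $\sigma\equiv1$, and define $\beta(P)=(d_PG^+)(P,\zeta(P))$.

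If $\varsigma$ is admissible at $P$, then near $P$ either $\vartheta_2=0$ or $\sigma=\varsigma$. Hence, $G(P',\varsigma y)=G^+(P',y)$ for $P'$ near $P$, and it remains to check that $\na_yG^+(P,\zeta)=\omega$. For $P\notin S$, this follows from \eqref{outside}. For $P\in S$, we have
\begin{equation}\label{Ssmall}
  \rho^2\le17t<R^2/4,
\end{equation}
so $\vartheta_1+\vartheta_2=1$ at $P$, and the identity holds as well.
\end{proof}

\subsection{Assembling the three blocks}

Functions on $X_1$ are evaluated on $X_0\setminus\{0\}$ by setting $r=1$.

{\em Step 1: The two clocks.} The heat species from Lemma \ref{lem.free}(ii) form a clock on $L^0$, with the entropy $\sum_i\kappa_i^{-1}\int_0^{\kappa_i\xi_i}g(s)ds$ on the box $\{|\kappa_i\xi_i|\le3/4\}$. Their density vector is an immersion at the origin and takes its value there only once in $L^0$. By compactness, this clock resolves $\{\rho<5\rho_0\}$ for some $\rho_0\in(0,1/10)$.

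Let $(v,w)$ be the clock from Proposition \ref{prop.clock}, with potentials $W=(W^i)$. On $L_1$, we have $|W^i|\le C\rho^2$ and $\max|\pa_tW^i|<1$. Moreover, $|\pa_t\log\rho|\le\rho^{-2}$. Choosing a cutoff $\psi_0(\rho)$ that varies slowly as a function of $\log\rho$, we achieve that, for some $\rho_1>0$,
\begin{equation}\label{cut}
  \psi_0=1\ \mbox{ for }\rho\le\rho_1,\qquad\psi_0=0\ \mbox{ for }\rho\ge\rho_0,\qquad|\pa_t(\psi_0W^i)|<1\ \mbox{ on }X_0\setminus\{0\}.
\end{equation}
As the domain of the entropy of this clock, we take a large ball $B_1$, whose interior contains $v(L_1)$ and the closure of the range of $(m_i\Delta(\psi_0W^i))_i$. We fix
$$
  R=\min\{R_0,\rho_1/16\},\quad T_0=R^2/100,\quad\Xi=\big([-1,1]\times[-1,T_0]\times[0,1/16]\big)\setminus\{0\}.
$$

{\em Step 2: Coupling the branches to the self-similar clock.} We apply Lemma \ref{lem.abs} on $X_1$ with $G$ and $\beta$ from Lemma \ref{lem.branch}, $K=L_R$, and $U$ equal to the interior of $L_{3R}$. We fix a small $\eps=\eps_1$ and denote the perturbed family and its potentials again by $(v,w)$ and $W$. Then \eqref{cut} and the property of $B_1$ persist, and so does
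\begin{equation}\label{sep}
  v(1,0,0,0)\neq v(2,0,0,0).
\end{equation}
We obtain a strongly convex function $H_1$ on $B_1\times B$ such that
\begin{equation}\label{H1}
  \na H_1(v,\varsigma\zeta)=(w,\eps_1\varsigma\omega)\quad\mbox{on }\Xi\cap\{\rho\le1\}
\end{equation}
for admissible $\varsigma$. Moreover,
\begin{equation}\label{indep}
  H_1(v(P),y)-\eps_1E(y)\mbox{ does not depend on }y\in B\mbox{ if }R<\rho(P)\le1.
\end{equation}

{\em Step 3: Localization.} Let $(\tilde v,\tilde w)$ be the family on $X_0\setminus\{0\}$ with the potentials $\psi_0W$. It coincides with $(v,w)$ for $\rho\le4R$ and vanishes for $\rho>2\rho_0$. Let $\vartheta(\rho)$ be a cutoff that equals one for $\rho\le2R$ and zero for $\rho\ge4R$, and define
$$
  \widehat G(P,\xi,y)=\vartheta H_1(\xi,y)+(1-\vartheta)\big(\eps_1E(y)+\tilde w\cdot\xi+|\xi-\tilde v|^2\big).
$$
This function is smooth for all $P\in X_0$, including the origin. It is strongly convex on $B_1\times B$ and does not depend on $P$ outside $\widehat K=\{\rho\le2\rho_0\}$. By \eqref{Ssmall}, $\vartheta=1$ on $S\cap\Xi$. Thus, \eqref{outside} and \eqref{H1} give
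$$
  \na_{\xi,y}\widehat G(P,\tilde v,\varsigma\zeta)=(\tilde w,\eps_1\varsigma\omega)\quad\mbox{on }\Xi
$$
for admissible $\varsigma$. Furthermore, by \eqref{indep}, the form
$$
  \hat\beta=(d_P\widehat G)(P,\tilde v,y)=\big(H_1(v,y)-\eps_1E(y)-w\cdot v\big)d\vartheta+(1-\vartheta)\tilde v\cdot d\tilde w
$$
does not depend on $y$. It vanishes near the origin, is smooth, and is supported in $\widehat K$.

We apply Lemma \ref{lem.abs} on $X_0$ to the clock of heat species, with $\widehat G$, $\hat\beta$, and $\widehat K^*\subset\{\rho<5\rho_0\}$. This yields $\eps_2>0$, a perturbed family $(\bar v,\bar w)$, and a strongly convex function $H_2$ such that
$$
  \na H_2(\bar v,\tilde v,\varsigma\zeta)=(\bar w,\eps_2\tilde w,\eps_1\eps_2\varsigma\omega).
$$
Finally, we rescale the densities and the corresponding constants $m_i$, and set
$$
  v^\varsigma=(\bar v,\eps_2\tilde v,\eps_1\eps_2\varsigma\zeta),\quad w^\varsigma=(\bar w,\tilde w,\varsigma\omega),\quad
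  H(\xi_1,\xi_2,\xi_3)=H_2\Big(\xi_1,\frac{\xi_2}{\eps_2},\frac{\xi_3}{\eps_1\eps_2}\Big).
$$
Let $N$ be the number of components and $z_i^\varsigma=\tanh w_i^\varsigma$. We have shown the following properties.
\begin{enumerate}[\rm (a)]
\item On $\Xi$, we have $\pa_tv_i^\varsigma=m_i\Delta z_i^\varsigma$. Wherever $\varsigma$ is admissible, $w^\varsigma=\na H(v^\varsigma)$. The function $H$ is strongly convex on a compact convex set containing $v^\pm(\Xi)$.
\item At $t=-1$, the first block is given by \eqref{heat} and the other blocks vanish. Hence, $v^\varsigma(x,-1,\eta)$ is a trigonometric polynomial that depends neither on $\eta$ nor on $\varsigma$.
\item For $-1\le t\le T_0$ and $h\le1/4$, the function $z^\varsigma$ is even about $x=\pm1$ in $|x\mp1|\le1/4$. This follows from \eqref{heat} and \eqref{W1}, since all other contributions vanish there.
\item For fixed $\varsigma$, the function $v^\varsigma$ is smooth on $\Xi$, with $|\pa_xv^\varsigma|\le C/\rho$ and $|\pa_\eta v^\varsigma|\le C/\rho^2$. Indeed, near the origin, each component is smooth on $X_0$ or comes from a smooth function on a compact subset of $X_1$.
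\end{enumerate}

\subsection{Conclusion}

Set $n_0=2N$ and $T=1+T_0$. These numbers do not depend on $q$. Given $n\ge n_0$ and $q$, Lemma \ref{lem.red} provides $\chi$ and an injective affine map that sends $v^\varsigma$ to a function $U^\varsigma$ with values in a compact subset of $\D$ and $U_{n+1}^\varsigma=1/2$. Returning to the original time variable, we define
$$
  u^0(x)=U^+(x,-1,0),\qquad u^\pm(x,t)=U^\pm(x,t-1,0).
$$

\begin{proof}[Proof of Theorem \ref{thm.pde}]
Both signs are admissible for $\eta=0$. Since $u^\pm_{n+1}=1/2$, equation \eqref{eq} reads $\pa_tu_i=\pa_x^2(q(1/2)u_ip_i(u))$. By (a)--(c) and Lemma \ref{lem.red}, $u^\pm$ solve \eqref{eq}--\eqref{bic} classically away from the point $(0,1)$. Property (d) gives \eqref{grad}, so $\pa_xu^\pm$ and the fluxes are square integrable. By dominated convergence, $u^\pm\in C([0,T];L^2(\Omega))$ and $t\mapsto{\mathcal E}[u^\pm(t)]$ is continuous. The weak formulation and the entropy identity hold on compact subintervals of $[0,1)$ and $(1,T]$, and these continuity properties extend them to $[0,T]$. In particular, $\pa_tu^\pm\in L^2(0,T;H^1(\Omega)')$. This proves (i).

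The solutions coincide for $t\le1$ because $\zeta$ vanishes up to the singular time. For $a\in\{1,2\}$, we have
$$
  v(4^{-j}a,0,0,1)=v(a,0,0,4^{-j})\to v(a,0,0,0)\quad\mbox{as }j\to\infty,
$$
and the two limits differ by \eqref{sep}. This proves (ii).

For (iii), we need $\zeta\neq0$ at all points of $\Xi$ with $\eta=0$ after the singular time. Inside $S$, this follows from \eqref{pos} and \eqref{Ssmall}. Outside $S$, one of $\zeta_1$, $\zeta_2$ is positive by Lemma \ref{lem.gamma} and \eqref{W1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.lattice}]
Let $h=2^{-j}\le1/4$ and $\varsigma=(-1)^j$. By (c), $z^\varsigma$ takes the same value at $\pm(1+h/2)$ and $\pm(1-h/2)$. Hence, at every $x\in\Omega_h$, including the two boundary cells,
$$
  \Delta z^\varsigma(x)=\frac1{h^2}\sum_{x'\in\Omega_h,\,|x'-x|=h}\big(z^\varsigma(x')-z^\varsigma(x)\big).
$$
By (a), (b), and Lemma \ref{lem.red}, the restriction of $U^\varsigma(x,t-1,h^2)$ to $\Omega_h$ solves \eqref{me}. This is a system of ordinary differential equations with a locally Lipschitz right-hand side, so the restriction equals $u^h$. Integrating the bound $|\pa_\eta U^\varsigma|\le C/\rho^2$ from $\eta=0$ to $\eta=h^2$ gives \eqref{err}. The last assertion follows from \eqref{err} and Theorem \ref{thm.pde}.
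\end{proof}

\section{Extensions}\label{sec.ext}

{\em Several space dimensions.} Functions of $x_1$ alone solve \eqref{eq}--\eqref{bic} in $\Omega=(-1,1)^d$, and the master equations on the cubic lattice, if they solve the one-dimensional problems. Thus, both theorems hold in every dimension, with the singular set $\{x_1=0,\ t=1\}$. The solutions can be continued beyond $T$ by the existence theorem of \cite{ZaJu17}.

{\em Other volume-filling functions.} The function $q$ enters the proof only through the positive number $q(1/2)$, which determines the linear part of $\chi$. The results therefore remain true for species-dependent factors $q_i$, in particular for $q_i=D_iq$ with prescribed diffusivities $D_i>0$. They also hold for $q\equiv1$, that is, for the systems $\pa_tu_i=\pa_x^2(u_ip_i(u))$ of generalized Shigesada--Kawasaki--Teramoto type with \eqref{hp.p}.

{\em Open problems.} For $n=1$, equation \eqref{eq} is a scalar nonlinear diffusion equation, and the phenomena above do not occur. We do not know the smallest number of species for which they do. We also do not know whether they occur for the explicit rates $p_i(u)=\widetilde p_i(u_i)$ considered in \cite{ZaJu17}, or whether the singularity constructed here persists under perturbations of the initial data.

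\end{document}
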